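\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb CP}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\Ext}{\operatorname{Ext}}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{q}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Existence of metastable vector bundles]{Chern classes and the existence of metastable vector bundles on complex projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a reduced complex $K$-theory class on $\CP^m$ has a rank $r$ representative exactly when its Chern classes $c_j$ vanish for $j>r$, provided that $(\log_2 m)^K\leq m-r\leq m/3$. Here $K$ is an absolute constant. Away from the prime $2$, the bound $m/3$ may be replaced by the metastable bound $m/2$.
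\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $h$ be a reduced complex $K$-theory class on $\CP^m$, and let $\Vect^h_r(\CP^m)$ be the set of isomorphism classes of rank $r$ topological bundles that represent it. This set is empty unless $c_j(h)=0$ for all $j>r$. The main theorem of Hu and Opie \cite{HO} shows that this condition is sufficient when $r\geq3$ is odd and $m=r+2$, and counts the representatives in that case. They go on to ask:

\begin{q}\label{q:1}
In the metastable range $m/2\leq r<m$, is $\Vect^h_r(\CP^m)$ non-empty whenever $c_{r+1}(h)=\dots=c_m(h)=0$?
\end{q}

We extend the existence statement of \cite{HO} from corank $2$ to a range of coranks that grows linearly with $m$.

\begin{thmx}[Section \ref{sec:proof}]\label{thm:main}
There is an absolute constant $K$ with the following property. Let $m\geq4$ and $r\geq m/2$, and suppose that
\[(\log_2m)^K\leq m-r\leq m/3\qquad\text{or}\qquad m-r\leq 3.\]
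Then, for every reduced class $h$ on $\CP^m$, the set $\Vect^h_r(\CP^m)$ is non-empty if and only if $c_j(h)=0$ for all $j>r$.
\end{thmx}

Thus Question \ref{q:1} has a positive answer for asymptotically two thirds of the metastable ranks. For these ranks, the Schwarzenberger conditions \cite{Thomas} on $(c_1,\dots,c_r,0,\dots,0)$ describe exactly the Chern classes of rank $r$ bundles.

In the metastable range, the only obstruction to a rank $r$ representative is a twisted stable cohomotopy class $e(h+r)$. It is a torsion class when the Chern classes above $r$ vanish. We treat it one prime at a time.

\begin{thmx}[Section \ref{sec:proof}]\label{thm:local}
Let $m\geq4$ and $c=m-r$, and suppose that $c_j(h)=0$ for $j>r$. Then $e(h+r)$ vanishes at the prime $p$ in each of the following cases:
\begin{enumerate}
\item[(i)] $c\leq\max\{3,(p-1)(p^2-p-1)\}$;
\item[(ii)] $c\geq(\log_2m)^K$ and $r\geq pc/(p-1)^2$.
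\end{enumerate}
\end{thmx}

For odd $p$, the second inequality in (ii) holds throughout the metastable range.

The strategy is to show that $e(h+r)$ has such high Adams filtration that it cannot be nonzero torsion. We view a $K$-theory class as a measure on $\Z_p$ and cut it into $p$ residue classes. Each piece is a twist of a pullback along the degree $p$ self-map of $\CP^\infty$. The vanishing of Chern classes passes approximately to the pieces, and pulling back raises filtration. This sets up an induction.

Earlier existence results concern small corank. Corank $1$ is treated in \cite{Opie} and odd rank in corank $2$ in \cite{HO}. Criteria for splitting off up to three line bundles are given by Gilmore \cite{Gilmore} and Sadovek--Schutte \cite{SS}. We include the case $m-r\leq3$ because our induction needs it; the contribution of Theorem \ref{thm:main} is the other range. Outside the metastable range the statement fails, already for rank $2$ on $\CP^5$ \cite{Switzer}. Stably trivial bundles are enumerated in \cite{Hu,CHO}. The idea of combining power maps with the Adams vanishing line to kill a torsion class is due to Kreck and Traving, in the classification of complete intersections \cite[\S8]{Kreck}. The comparison of $p$-adic valuations with Adams filtration in problems of geometric dimension goes back to Davis and Mahowald \cite{DM}.

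\begin{rmk}
We do not settle Question \ref{q:1} completely. Our results leave open the coranks $4\leq c<(\log_2m)^K$ at the primes not covered by (i), and the coranks $m/3<c\leq m/2$ at the prime $2$. We do not count representatives, and we have not optimized $K$.
\end{rmk}

\subsection{Outline}
Section \ref{sec:prelim} introduces the Euler class and the arithmetic of measures. Section \ref{sec:results} contains the tools for estimating Adams filtration. Section \ref{sec:ind} carries out the induction, including some separate computations at the primes $3$ and $2$. Section \ref{sec:proof} proves the theorems. Appendix \ref{app} records a vanishing line.

\subsection{Notations and conventions}
\begin{itemize}
\item $L$ is the Hopf bundle on $\CP^\infty$, $x=c_1(L)$ and $w=L-1$. We identify Chern classes with their coefficients.
\item We fix a prime $p$, with valuation $v$. We put $\lambda(M)=\lfloor\log_pM\rfloor$ and $\lambda(0)=0$. The sum of the base $p$ digits of $j$ is $\sigma(j)$, so that $v(j!)=(j-\sigma(j))/(p-1)$.
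\item $\kappa_p=(p-1)(p^2-p-1)$ and $g_p=(p-1)^2(p-3)$. In particular $g_2=-1$ and $g_3=0$.
\item $A(n)=n-1+v((n-1)!)=v((p(n-1))!)$, and $\nu(k)$ is the least $i\geq0$ with $i+v(i!)\geq k$. Thus $p\nu(k)$ is the least $j$ with $v(j!)\geq k$.
\item All constants implied by $O(\cdot)$ are absolute. For $n,k\geq0$ in their domains,
\[A(n)=\tfrac{pn}{p-1}+O(\log(n+1)),\qquad 0\leq\nu(k)-\tfrac{p-1}pk=O(\log(k+1)).\]
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{The Euler class of a virtual bundle}
Let $\xi=E-B$ be a virtual bundle of rank $r\geq0$ on a complex $Y$, where $B$ has rank $b$. Let $H$ be the dual tautological bundle on $\PP(B)$. The zero section of $H\otimes E$ defines the stable cohomotopy Euler class
\[e(\xi)\in\pi^0(\PP(B);H\otimes E).\]
The group consists of homotopy classes of stable sections of the sphere bundle $S^{H\otimes E}$. We use the same twisted groups with coefficients in other spectra.

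Adding a bundle $C$ to both $E$ and $B$ replaces $e(\xi)$ by its image under the Gysin map of $\PP(B)\subset\PP(B\oplus C)$. The complement retracts to $\PP(C)$. So the Gysin map is an isomorphism, for any connective coefficients, once $2\operatorname{rank}E>\dim Y+1$. We therefore always take $b$ large.

Put $y=c_1(H)$ and $c_B(y)=\sum c_i(B)y^{b-i}$. The Hurewicz image of $e(\xi)$ is
\begin{equation}\label{eq:hur}
\Big(\sum_jc_j(\xi)y^{r-j}\Big)c_B(y)\in H^*(Y)[y]/(c_B(y)).
\end{equation}
With $\Z$ or $\F_p$ coefficients, it vanishes exactly when $c_j(\xi)=0$ for all $j>r$.

\begin{thm}[{cf.\ \cite{Crabb,Koschorke}}]\label{thm:meta}
If $\dim Y\leq4r$, then $\xi$ is the class of a rank $r$ bundle if and only if $e(\xi)=0$.
\end{thm}

We recall the reason. Take $B$ trivial. A monomorphism $B\to E$ gives a nowhere zero section of $H\otimes E$. Hence the Stiefel bundle maps to the bundle of fibrewise nullhomotopies of $e(\xi)$. On fibres this is a map $U(r+b)/U(r)\to\Omega^\infty\Sigma^{\infty+1}\CP^{r+b-1}_r$. Through degree $4r+1$, the reduced cohomology of both spaces is free on classes that transgress to the $c_j$, $j>r$, in the universal example, by \eqref{eq:hur}. So the map is $(4r+1)$-connected.

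\subsection{Adams filtration}
From now on spectra are $p$-local. Let $I$ be the fibre of $S\to H\F_p$. Define commutative ring spectra by
\[R_0=0,\qquad R_{s+1}=R_s\times_{R_s\wedge H\F_p}H\F_p.\]
The fibre of $S\to R_s$ is $I^{\wedge s}$. So a class has Adams filtration at least $s$ exactly when it maps to zero with $R_s$ coefficients. Equivalently, it lifts to the stage $S^{\langle s\rangle}$ of a minimal Adams resolution of $S$.

The fibre $G_s$ of $R_{s+1}\to R_s$ is also the fibre of $H\F_p\to R_s\wedge H\F_p$. It is a connective $H\F_p$-module, on which $R_{s+1}$ acts through $H\F_p$. For $s\geq1$ the map $G_s\to H\F_p$ is null. Hence the product of two classes coming from $G_s$ is zero.

\begin{defn}
The class $\xi$ is \emph{$s$-effective} on $Y$ if $e(\xi)$ has Adams filtration at least $s$.
\end{defn}

An actual bundle is $s$-effective for all $s$. Tensoring with a line bundle preserves $s$-effectivity. By \eqref{eq:hur}, $\xi$ is $1$-effective exactly when $c_j(\xi)\equiv0\pmod p$ for all $j>r$.

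\subsection{$K$-theory classes as measures}
We identify $\Lambda=\Z_p[[w]]$ with the $\Z_p$-valued measures on $\Z_p$, by Mahler's formula $\mu=\sum_j\big(\int\binom zj\,d\mu\big)w^j$. Then $L^a$ is the point mass at $a$, the rank is the total mass, and $\psi^p$ is pushforward along $z\mapsto pz$. The moments $\int z^jd\mu$ are the Newton polynomials in the Chern classes. We call the elements of $\Z[L^{\pm1}]$ \emph{integral}. Every class on $\CP^M$ is the restriction of an integral one.

Let $\mu$ have rank $r\in\Z_{\geq0}$, and let $P$ be monic of degree $r$ with roots $\delta_i$. For a polynomial $\phi$, put
\[\Delta_{\mu,P}(\phi)=\int\phi\,d\mu-\sum_i\phi(\delta_i).\]
We write $\mu\equiv P\pmod{p^u}$ if $p^u$ divides $\Delta_{\mu,P}(z^j)$ for all $j$. We say that $\mu$ \emph{agrees with $P$ below $n$} if $\Delta_{\mu,P}(z^j)=0$ for $j<n$. For $n>r$, this means that $P$ is the \emph{Chern polynomial} $t^r-c_1(\mu)t^{r-1}+\dots\pm c_r(\mu)$ and that $c_j(\mu)=0$ for $r<j<n$.

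\begin{lemma}\label{lem:approx}
If $\mu$ has rank $r$ and $c_j(\mu)=0$ for $r<j<n$, then $\mu$ is a $(p,w)$-adic limit of integral classes with the same properties.
\end{lemma}
\begin{proof}
We may assume $n>r$. Choose a monic integer polynomial that is $p$-adically close to the Chern polynomial, and whose non-leading coefficients are divisible by the prime-to-$p$ part of $n!$. If $\delta_i'$ are its roots, then $\sum_i\binom{\delta'_i}{j}$ is an integer for $j<n$. Use these integers as the coefficients of $w^j$ for $j<n$, and approximate the later coefficients arbitrarily.
\end{proof}

\begin{lemma}\label{lem:mom}
Let $P\in\Z_p[t]$ satisfy $v(P(z))\geq e_a$ on $a+p\Z_p$ for $0\leq a<p$. Put $J=\sum_a\nu(k-e_a)$. If $p^k$ divides $\Delta_{\mu,P}(z^j)$ for all $j<r+J$, then $\mu\equiv P\pmod{p^k}$. In particular, one may always take $J=p\nu(k)$.
\end{lemma}
\begin{proof}
The polynomial $D(z)=\prod_a\prod_{0\leq i<\nu(k-e_a)}(z-a-pi)$ is monic of degree $J$. On $a+p\Z_p$ it has valuation at least $k-e_a$. So $\Delta_{\mu,P}(PD\phi)=\int PD\phi\,d\mu$ is divisible by $p^k$ for every $\phi\in\Z_p[z]$. Now divide $z^j$ by $PD$ with remainder.
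\end{proof}

By Hensel's lemma, a monic $P\in\Z_p[t]$ factors as
\[P(t)=P_*(t)\prod_{a=0}^{p-1}P_a(t-a),\qquad P_a\equiv t^{r_a}\pmod p,\]
where the factors are monic and $P_*$ has no root in $\F_p$.

\begin{lemma}\label{lem:disc}
Let $P\in\Z_p[t]$ be monic of degree $r$, and let $u\geq1$.
\begin{enumerate}
\item[(a)] If $\psi^p\xi\equiv P\pmod{p^u}$ and $Q$ is the Chern polynomial of $\xi$, then $P(t)\equiv p^rQ(t/p)$ coefficientwise modulo $p^{u-\lambda(r)}$.
\item[(b)] If $\mu\equiv P\pmod{p^u}$, then $r_a\equiv\mu(a+p\Z_p)$ and $\deg P_*\equiv0$ modulo $p^u$. There are classes $\xi_a$ of rank $r_a$ with
\[\psi^p\xi_a\equiv P_a\pmod{p^u},\qquad \mu-\deg P_*-\sum_aL^a\psi^p\xi_a\in p^u\Lambda.\]
Moreover, $v(P(z))\geq\min\{r_a,u-\lambda(r)\}$ on $a+p\Z_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), write $\Delta=\Delta_{\psi^p\xi,P}$. Then
\[c(\psi^p\xi)=\prod_i(1+\delta_ix)\cdot\exp\sum_{j\geq1}(-1)^{j-1}\Delta(z^j)x^j/j.\]
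Modulo $x^{r+1}$, the exponent is divisible by $p^{u-\lambda(r)}$. If $u>\lambda(r)$, the exponential is therefore $1$ modulo that power of $p$. Otherwise there is nothing to prove.

For (b), write $\mu=\sum_aL^a\psi^p\mu_a$. As $i\to\infty$, the polynomial $1-(z-a)^{i!}$ converges to the indicator function of the residue class of $a$. This holds uniformly on $\Z_p$ and at each root of $P$. Multiply it by $(z-a)^j$ and apply $\Delta_{\mu,P}$. We find that the moments of $\psi^p\mu_a$, including its mass, are congruent modulo $p^u$ to the power sums of $P_a$. Take $\xi_a=\mu_a+(r_a-\operatorname{rank}\mu_a)$. The last assertion follows from (a) applied to $P_a$.
\end{proof}

\section{Preliminary results}\label{sec:results}

\subsection{Sums and small classes}

\begin{lemma}\label{lem:sum}
A sum of $s$-effective classes is $s$-effective. If $g$ has rank $0$ and is $s$-effective with $s\geq1$, then $pg$ is $(s+1)$-effective.
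\end{lemma}
\begin{proof}
The space $\PP(B\oplus B')$ is covered by two open sets, which retract to $\PP(B)$ and $\PP(B')$. The Euler class of $H\otimes(E\oplus E')$ is a product of two classes. With $R_s$ coefficients, each of them vanishes on one of these sets. This proves the first statement.

For the second, write $g=E-\mathbb C^b$. Let $\gamma$ and $\tilde y$ be the Euler classes of $H\otimes E$ and $H$ on $Y\times\CP^\infty$. With $R_s$ coefficients, $\gamma$ vanishes on $Y\times\CP^{b-1}$, so $\gamma=\tilde y^b\bar\alpha$ for some $\bar\alpha$. The obstruction to lifting $\bar\alpha$ to $R_{s+1}$ has coefficients in $G_s$ and is killed by $\tilde y^b$. It is zero, since $G_s$ is an $H\F_p$-module.

So with $R_{s+1}$ coefficients we have $\gamma=\tilde y^b\alpha+\beta$, where $\beta$ comes from $G_s$. In $\gamma^p$, the terms with two factors $\beta$ vanish. The $p$ terms with one factor $\beta$ are equal, because permutations of $E^{\oplus p}$ are homotopic to the identity. Their sum is therefore zero. Hence $\gamma^p=\tilde y^{pb}\alpha^p$, which vanishes on $Y\times\CP^{pb-1}$.
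\end{proof}

For any $g$ of rank $0$ on $\CP^M$, we have $c(p^{\lambda(M)+1}g)\equiv1\pmod p$. So $p^{\lambda(M)+s}g$ is $s$-effective. It follows that, in a fixed rank, $s$-effectivity on $\CP^M$ depends only on the class modulo $(p^{\lambda(M)+s},w^{M+1})$. We use this to extend the notion, and Lemma \ref{lem:sum}, to classes in $\Lambda$ of rank in $\Z_{\geq0}$.

We need two consequences of the computation of $H^*(BU\langle2k\rangle;\F_p)$ by Stong \cite{Stong} and Singer \cite{Singer}. First, the image of $H^*(BU;\F_p)$ is polynomial on classes of degrees $2i$ with $\sigma(i-1)\geq k-1$. Second, this image and the classes of degree less than $2k+2(p-1)$ generate the cohomology as an algebra over the Steenrod algebra. Put $W_i=BU\langle2+2i(p-1)\rangle$. It follows that
\begin{equation}\label{eq:singer}
H^d(W_{i-1};\F_p)\to H^d(W_i;\F_p)\text{ is zero for }0<d<2p^i.
\end{equation}

\begin{lemma}\label{lem:small}
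If $g\in\Lambda$ has rank $0$ and all its moments are divisible by $p^u$, then $g$ is $(u-\lambda(M))$-effective on $\CP^M$.
\end{lemma}
\begin{proof}
Put $\lambda=\lambda(M)$. We first show, by induction on $i\geq\lambda$, that a rank $0$ class is $(i-\lambda)$-effective if it lives on a connected finite complex $Y$ of dimension at most $2M$ and lifts to $W_i$. The case $i=\lambda$ is empty.

For $i>\lambda$, the map $Y\to W_{i-1}$ is zero in reduced mod $p$ homology, by \eqref{eq:singer}. Compress it into a finite $2M$-skeleton $Z$. After altering the compression on the $2M$-cells by attaching maps of $(2M+1)$-cells, we may assume that $Y\to Z$ is also zero in reduced mod $p$ homology.

By induction, with $s=i-1-\lambda$, the $R_{s+1}$-valued Euler class over $Z$ comes from
\[\bigoplus_{d\geq0}H^{2b+d}(Z\times\CP^{b-1};\pi_dG_s).\]
Only positive degree classes of $Z$ contribute to this group, so it pulls back to zero over $Y$. This completes the induction.

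Now $w^j$ lifts to $W_i$ for $i=\lfloor(j-1)/(p-1)\rfloor\geq v(j!)$. If $i>\lambda$, then $w^j$ is $(i-\lambda)$-effective. If $i\leq\lambda$, then $c(w^j)\equiv1$ modulo $(p,x^{p^i})$ by \eqref{eq:singer}, so $p^{\lambda+1-i}w^j$ is $1$-effective. In both cases Lemma \ref{lem:sum} shows that $p^aw^j$ is $(a+v(j!)-\lambda)$-effective. Finally, the coefficient of $w^j$ in $g$ has valuation at least $u-v(j!)$.
\end{proof}

\subsection{From high filtration to vanishing}

\begin{defn}
A pair $(c,f)$ of non-negative integers is \emph{admissible} if
\[c\leq\max\{\kappa_p,\ (p-1)f+g_p\},\]
or if $p=2$ and $(c,f)$ is one of $(2,0)$, $(3,0)$, $(3,1)$, $(3,3)$.
\end{defn}

\begin{prop}\label{prop:van}
Let $(c,f)$ be admissible and let $M\geq r+c$. Let $\xi$ be an integral class of rank $r$ that is $f$-effective on $\CP^M$, with $c_j(\xi)=0$ for $r<j\leq r+c$. Then, over $\CP^M$, the class $e(\xi)$ has a lift to $S^{\langle f\rangle}$ that vanishes over $\CP^{r+c}$.
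\end{prop}
\begin{proof}
Take $E$ and $B$ to be sums of powers of $L$, and choose any lift $\tilde e$. Let $X$ be the part of $\PP(B)$ over $\CP^{r+c}$. The restriction $\tilde e|_X$ lies in a group with an Atiyah--Hirzebruch filtration. Its quotients are subquotients of
\begin{equation}\label{eq:ahss}
H^{2(r+b+a)}(X;\pi_{2a}S^{\langle f\rangle}),\qquad 0\leq a<c.
\end{equation}
The term $a=0$ is detected by \eqref{eq:hur}, so $\tilde e|_X$ has no component there.

\emph{The case $c\leq\max\{\kappa_p,(p-1)f+g_p\}$.} By Lemma \ref{lem:line}, the terms with $a>0$ and $(p-1)\mid a$ vanish. This suffices if $p=2$.

For odd $p$, let $\ell>0$ be a primitive root modulo $p$. Raising all homogeneous coordinates to the $\ell$-th power gives a self-map $\varphi$ of $\PP(B)$. The $\ell$-th power maps on line bundles give a $p$-local equivalence $\theta\colon S^{H\otimes E}\to\varphi^*S^{H\otimes E}$, of degree $\ell^{r+b}$, that preserves the zero section. The operator $\Psi=\theta^{-1}\varphi^*$ fixes $e(\xi)$ and acts on \eqref{eq:ahss} by $\ell^a$. Apply to $\tilde e$ the product of the operators $(\Psi-\ell^a)/(1-\ell^a)$, over $0<a<c$ with $(p-1)\nmid a$. The result is a lift that vanishes on $X$.

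\emph{The case $p=2$, $c=3$.} Only the term $a=1$ can contribute, and for $f=3$ it is zero. For $f\leq1$, the two differentials $d_2$ that meet it come from multiplication by $\eta$ on $\pi_1S$ and $\pi_2S$. Both are given by twisted $\Sq^2$. Under Atiyah duality they correspond to
\[H^0(X;\F_2)\to H^2(X;\F_2)\to H^4(X;\F_2),\qquad z\mapsto\Sq^2z+\omega z,\]
where
\[\omega=c_1(H\otimes E)-c_1(TX)\equiv ry+(c_1(\xi)+r+c+1)x\pmod2.\]
For $z\in H^2$, the product $z(z+\omega)$ vanishes only if $z=0$ or $z=\omega$. So the sequence is exact, and the term $a=1$ dies. Thus the whole group is detected by \eqref{eq:hur}.

\emph{The case $p=2$, $(c,f)=(2,0)$.} The term $a=1$ is hit by $d_2$ unless $\omega=0$. So assume that $r$ is even and $c_1(\xi)$ is odd. The class $\xi$ agrees with its Chern polynomial $P$ below $r+3$. Lemma \ref{lem:mom} gives $\xi\equiv P\pmod2$. Then Lemma \ref{lem:disc} shows that $r_1\equiv c_1(\xi)$ and $r_0\equiv r-r_1$ are odd.

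If $r_0=1$, then $P$ has a root $\delta\in\Z_2$. By the case $(3,0)$ and Lemma \ref{lem:approx}, the class $\xi-L^\delta$ is $s$-effective on $\CP^{r+2}$ for every $s$. So is $\xi$, and therefore $e(\xi)=0$ there.

Now let $r_0\geq3$. Lemma \ref{lem:mom} with $e_0=e_1=1$ gives $\xi\equiv P\pmod4$. By Lemma \ref{lem:disc}, the first power sum of $P_0$ is even and the higher ones are divisible by $4$. Since $r_0$ is odd, Newton's identity gives $4\mid P_0(0)$. So we may take $e_0=2$ and $e_1=1$, which gives $\xi\equiv P\pmod8$. As $\Delta_{\xi,P}(z^{r+3})=\pm(r+3)c_{r+3}(\xi)$, we obtain $8\mid c_{r+3}(\xi)$.

The relative group for the pair $(\CP^{r+3},\CP^{r+2})$ is $\pi^s_{2r+4}(\CP^{r+2}_r)$. The attaching map of the top cell lies in the third stem of $S^0\vee S^2$ or of $C\eta$, so it is killed by $8$. Hence some relative class has the same Hurewicz image as $e(\xi)$ over $\CP^{r+3}$. By the case $(3,0)$ the two classes are equal. So $e(\xi)$ vanishes over $\CP^{r+2}$.
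\end{proof}

\subsection{Pullback raises filtration}

\begin{prop}\label{prop:pull}
Let $(c,f)$ be admissible and put $T=r+1+c+f$. Let $\xi\in\Lambda$ have rank $r$ and be $f$-effective on $\CP^{T-1}$, with $c_j(\xi)=0$ for $r<j\leq r+c$. Then $\psi^p\xi$ is $T$-effective on every $\CP^M$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:approx} we may assume that $\xi$ is integral. Put $n=r+c+1$, and let $\tilde x$ be the Euler class of $L$. The relative groups for $(\CP^M,\CP^{n-1})$ are groups over $\CP^{M-n}$, and they map to the absolute groups by multiplication by $\tilde x^n$. Proposition \ref{prop:van} therefore gives $e(\xi)=\tilde x^no_0$ over $\CP^{T-1}$, where $o_0$ is a class over $\CP^{f-1}$ of filtration at least $f$. The exact sequences of the pairs let us extend $o_0$ to a class $o$ over $\CP^\infty$ with $e(\xi)=\tilde x^no$.

Let $q$ be the degree $p$ self-map of $\CP^\infty$, so that $e(\psi^p\xi)=q^*e(\xi)$. The class $q^*\tilde x$ has filtration at least $1$, because $c_1(L^p)=px$. With $R_f$ coefficients, $o$ vanishes over $\CP^{f-1}$ and is thus a multiple of $\tilde x^f$. So $q^*o$ is a multiple of $(q^*\tilde x)^f=0$. Hence $q^*o$ has filtration at least $f$, and $(q^*\tilde x)^nq^*o$ has filtration at least $n+f=T$.
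\end{proof}

In particular, taking $c=f=0$, the class $\psi^p\xi$ is always $(r+1)$-effective.

\section{The induction}\label{sec:ind}

\begin{defn}
A pair $(n,T)$ of positive integers is \emph{good} if the following holds. Let $\xi\in\Lambda$ have any rank $r\geq0$, let $P\in\Z_p[t]$ be monic of degree $r$, and suppose that $\psi^p\xi\equiv P\pmod{p^u}$ with $u\geq A(n)$. Then there is a class $\xi'$ of rank $r$ such that $\psi^p\xi'\equiv P\pmod{p^u}$ and $\psi^p\xi'$ is $T$-effective on every $\CP^M$.
\end{defn}

If $(n,T)$ is good, then so is $(n,T')$ for $T'\leq T$. The requirement is automatic when $r\geq T-1$.

\begin{lemma}\label{lem:assemble}
Let $(n,f)$ be good and let $P\in\Z_p[t]$. If $\mu\equiv P\pmod{p^u}$ with $u\geq\max\{A(n),f+\lambda(M)\}$, then $\mu$ is $f$-effective on $\CP^M$.
\end{lemma}
\begin{proof}
Take the classes $\xi_a$ of Lemma \ref{lem:disc}, and replace them by the $\xi_a'$ provided by goodness. Then $\mu=\deg P_*+\sum_aL^a\psi^p\xi_a'+g$, where $g$ has rank $0$ and moments divisible by $p^u$. Apply Lemmas \ref{lem:sum} and \ref{lem:small}.
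\end{proof}

\begin{lemma}\label{lem:norm}
Suppose that $\psi^p\xi\equiv P\pmod{p^u}$ with $u\geq A(n)$, and that $N=n-r>0$. Put $Q(t)=p^{-r}P(pt)$. Then $Q\in\Z_p[t]$, and there is a class $\xi'$ that agrees with $Q$ below $n$ and satisfies $\psi^p\xi'\equiv P\pmod{p^u}$.

Moreover, let $J$ be as in Lemma \ref{lem:mom} for $Q$ and $k$. Then $\xi'\equiv Q\pmod{p^k}$ provided that
\begin{equation}\label{eq:test}
J\leq N\qquad\text{or}\qquad k+J\leq N+v((n-1)!).
\end{equation}
In particular, $\xi'\equiv Q\pmod{p^{v(N!)}}$.
\end{lemma}
\begin{proof}
We have $v(\Delta_{\xi,Q}(z^j))\geq u-j$. So $d_j=\Delta_{\xi,Q}\binom zj$ has valuation at least $u-j-v(j!)$, which is non-negative for $j<n$. Put $\xi'=\xi-\sum_{j<n}d_jw^j$. This class agrees with $Q$ below $n$, so $Q$ is its Chern polynomial and has coefficients in $\Z_p$.

The $i$-th moment of $w^j$ is divisible by $j!$ and vanishes for $i<j$. So we still have $v(\Delta_{\xi',Q}(z^i))\geq u-i$ for all $i$. The remaining assertions follow from Lemma \ref{lem:mom}.
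\end{proof}

\subsection{The basic estimate}

\begin{prop}\label{prop:basic}
The pair $(n,n)$ is good for every $n\geq1$.
\end{prop}
\begin{proof}
We use induction on $n$. We may assume $r\leq n-2$, and we take $\xi'$, $Q$ and $N$ from Lemma \ref{lem:norm}. If all roots $\delta_i$ of $Q$ lie in $\Z_p$, we use $\sum L^{\delta_i}$ instead of $\xi'$ and are done. So assume that $Q$ does not split. In particular $r\geq2$.

Put $\lambda=\lambda(n-1)$. We will choose $f<N$ such that $(N-1-f,f)$ is admissible and $p(f-1)\leq N$. When $f>0$, we will also check \eqref{eq:test} for $k=f+\lambda$.

This suffices. Indeed, for $f>0$ we have $v(N!)\geq A(f)$, so $\xi'\equiv Q$ modulo both $p^{A(f)}$ and $p^{f+\lambda}$. By induction and Lemma \ref{lem:assemble}, $\xi'$ is $f$-effective on $\CP^{n-1}$. Proposition \ref{prop:pull} then shows that $\psi^p\xi'$ is $n$-effective.

\emph{The general choice.} Take $f=\max\{0,\lceil(N-1-g_p)/p\rceil\}$ and $J=p\nu(k)$, and suppose $f>0$. Then $f\leq p^\lambda$, so $k\leq v((p^{\lambda+1})!)$ and $J\leq p^{\lambda+1}$. From $v((J-1)!)\leq k-1$ and $\sigma(J-1)\leq(p-1)(\lambda+1)$ we get $J\leq(p-1)(k+\lambda)+1$. Also $pf\leq N+p-2-g_p$. So \eqref{eq:test} holds if
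\begin{equation}\label{eq:gen}
v((n-1)!)\geq(2p-1)\lambda+p-1-g_p.
\end{equation}
The left side is at least $(p^\lambda-1)/(p-1)$. For $p\geq5$ we have $g_p\geq7p-4$, so the right side is at most $(2p-1)(\lambda-3)$, and \eqref{eq:gen} always holds. For $p=3$ the right side is $5\lambda+2$, and \eqref{eq:gen} holds for $n\geq37$. For $p=2$ it is $3\lambda+2$, and \eqref{eq:gen} holds for $n\geq15$.

\emph{A refinement.} Suppose that $v(N!)\geq\lambda(r)+2$. Lemma \ref{lem:disc}, applied to $\xi'$ and $Q$, gives $Q_*=1$. Since $Q$ does not split, one of its factors $Q_a$ has degree at least $2$. We may then take $e_a=2$ for this $a$, and hence
\begin{equation}\label{eq:gain}
J=(p-1)\nu(k)+\nu(k-2).
\end{equation}

\emph{Computations at the prime $3$.} Let $n\leq36$. For $N\leq11$ take $f=0$, since $\kappa_3=10$. In the other cases, either $n\leq27$ and $\lambda=2$, or $n\geq28$, $\lambda=3$ and $v((n-1)!)\geq13$.

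For $N=12,13,14,15$ take $f=N-11$ and $J=3\nu(k)$. If $\lambda=2$, then $J=9,9,12,15$, so $J\leq N$. If $\lambda=3$, then $k+J=13,17,21,25$, so $k+J\leq N+13$.

For $N\geq16$ take $f=\lceil(N-1)/3\rceil$. Here $v(N!)\geq6$ and $r\leq20$, so \eqref{eq:gain} applies. The following table verifies \eqref{eq:test}.
\[
\begin{array}{l@{\qquad}ccccccc}
\hline
f&5&6&7&8&9&10&11\\
\text{least }N&16&17&20&23&26&29&32\\
\hline
J\quad(\lambda=2,\ N\leq25)&16&17&20&22&&&\\
k+J\quad(\lambda=3,\ N\leq34)&25&29&32&36&38&40&43\\
\hline
\end{array}
\]

\emph{Computations at the prime $2$.} For $n=13,14$ keep the general choice. Then $k\leq9$, so $J\leq k+3$ and $k+J\leq2f+9\leq N+10=N+v((n-1)!)$.

Let $n\leq12$. For $N\leq4$ take $f=0$. For $N=5$ use $J=2\nu(k)$. For $N\geq6$ we have $v(N!)\geq4$ and $r\leq6$, so \eqref{eq:gain} applies. Since $v((n-1)!)\geq7$ for $n\geq9$, the following choices satisfy \eqref{eq:test}.
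\[
\begin{array}{c@{\qquad}cc@{\qquad}cccc}
\hline
n&7,8&8&9\text{--}12&9\text{--}12&10\text{--}12&11,12\\
N&5&6&5&6,7&8&9,10\\
\hline
f&1&3&1&3&4&5\\
k&3&5&4&6&7&8\\
J&4&6&6&7&8&9\\
\hline
\end{array}
\]
In every case $(N-1-f,f)$ is admissible.
\end{proof}

\subsection{Gaining filtration}

\begin{prop}\label{prop:gain}
There is an absolute constant $K_0$ such that $(n,n+d)$ is good whenever $d$ is a power of $p$ and $n\geq p^{K_0}d^2$.
\end{prop}
\begin{proof}
We use induction on $d\geq1$. Put $T=n+d$ and $\lambda=\lambda(T-1)$. By taking $K_0$ large, we can make $n/p^2$ exceed any given absolute multiple of $d+\log n$. We may assume $r\leq T-2$. If $r<n$, take $\xi'$, $Q$ and $N$ from Lemma \ref{lem:norm}.

In each case below we choose $f$ with $r+1\leq T-f\leq\max\{n,r+1\}$ and $pf\geq T-r$. Then $(T-f-r-1,f)$ is admissible, because $g_p\geq-1$. By Proposition \ref{prop:pull}, it suffices to show that $\xi'$ is $f$-effective on $\CP^{T-1}$.

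\emph{The case $r\leq n/2$.} Put $f=\lceil(N+d)/p\rceil$ and $n_1=\lfloor N/p\rfloor+1$. If $d=1$, then $f=n_1$. If $d>1$, then $f\leq n_1+d/p$ and $n_1\geq n/(2p)\geq p^{K_0}(d/p)^2$. So $(n_1,f)$ is good, by Proposition \ref{prop:basic} or by induction. We have $\xi'\equiv Q\pmod{p^{v(N!)}}$ and $v(N!)=A(n_1)$. Also
\[v(N!)-f\geq\lfloor N/p^2\rfloor-d-1\geq\lambda.\]
Lemma \ref{lem:assemble} applies.

\emph{The case $r>n/2$.} If $r<n$, put $f=\max\{d,\lceil(T-r)/p\rceil\}$. If $r\geq n$, put $f=T-r-1$ and $\xi'=\xi$, and let $Q$ be the Chern polynomial of $\xi$. In both situations
\[pf\leq T-r+pd+p,\qquad v(\Delta_{\xi',Q}(z^j))\geq A(n)-\lambda-j.\]
For $r\geq n$, the second inequality comes from Lemma \ref{lem:disc}(a).

Put $k=A(f)+\lambda+1$. Then
\begin{align*}
k+p\nu(k)&\leq\tfrac p{p-1}(n-r)+O(p(d+\log n)),\\
A(n)-\lambda-r+1&\geq\tfrac p{p-1}(n-r)+\tfrac r{p-1}-O(\log n).
\end{align*}
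Since $r/(p-1)\geq n/(2p)$, the second quantity is the larger. Lemma \ref{lem:mom} gives $\xi'\equiv Q\pmod{p^k}$. The pair $(f,f)$ is good and $k\geq\max\{A(f),f+\lambda\}$, so Lemma \ref{lem:assemble} applies.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Extend $h+r$ to an integral class $\xi$. It agrees with its Chern polynomial $P$ below $m+1$. In case (i) the pair $(c,0)$ is admissible, and Proposition \ref{prop:van} applies.

In case (ii) we may therefore assume $c>\kappa_p\geq(p-1)^3$. Then $c/(p-1)^2\geq c^{1/3}$. For $K$ large, this exceeds any given absolute multiple of $\log m$.

Let $u$ be the largest integer $u\leq r$ with $\xi\equiv P\pmod{p^u}$. We claim that
\begin{equation}\label{eq:u}
u\geq\frac{pc}{(p-1)^2}-O(\log m).
\end{equation}
If $u=r$, this follows from the hypothesis on $r$. So suppose $u<r$.

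Lemma \ref{lem:mom} gives $u\geq v((c+1)!)>\lambda(m)$. Hence Lemma \ref{lem:disc} shows that $\sum_ar_a=r$, and that we may take $e_a=\min\{r_a,u-\lambda(m)\}$. Since $u$ is maximal, Lemma \ref{lem:mom} with $k=u+1$ forces
\[c+1<\sum_a\nu(u+1-e_a)\leq\frac{p-1}p\sum_a\big(u-\min\{r_a,u\}\big)+O(p\log m).\]
Now $\sum_a\min\{r_a,u\}\geq\min\{r,u\}=u$. So the last sum in the display is at most $(p-1)u$. This proves \eqref{eq:u}.

Put
\[n=\nu(u+1),\qquad f=\Big\lceil\frac{c-g_p}{p-1}\Big\rceil.\]
Then $(c,f)$ is admissible and $A(n)\leq u$. By \eqref{eq:u},
\[n\geq\frac c{p-1}-O(\log m),\qquad u-f\geq\frac c{(p-1)^2}-O(\log m)\geq\lambda(m).\]

We check that $(n,f)$ is good. If $f\leq n$, this follows from Proposition \ref{prop:basic}. Otherwise
\[0<f-n\leq O(\log m)-(p-1)(p-3).\]
So $p=O(\log m)$, and there is a power $d$ of $p$ with $f-n\leq d=O(\log^2m)$. For $K$ large we have $n\geq p^{K_0}d^2$, and Proposition \ref{prop:gain} applies.

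By Lemma \ref{lem:assemble}, $\xi$ is $f$-effective on $\CP^m$. By Proposition \ref{prop:van}, $e(\xi)$ vanishes at $p$ over $\CP^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The condition on Chern classes is necessary. Conversely, suppose that it holds, and put $c=m-r$. If $c\leq m/3$, then $r\geq2c\geq pc/(p-1)^2$ for every prime $p$. So in both ranges Theorem \ref{thm:local} shows that $e(h+r)$ vanishes at every prime. Hence $e(h+r)=0$, and Theorem \ref{thm:meta} provides a rank $r$ representative.
\end{proof}

\appendix
\section{A vanishing line}\label{app}

\begin{lemma}\label{lem:line}
If $a>0$ is divisible by $p-1$ and $a<\max\{\kappa_p,(p-1)f+g_p\}$, then $\pi_{2a}S^{\langle f\rangle}=0$.
\end{lemma}
\begin{proof}
The Adams $E_2$-term of $S^{\langle f\rangle}$ is the part of $\Ext_{\mathcal A}(\F_p,\F_p)$ in filtrations $s\geq f$. So it suffices to show that a nonzero class in stem $2a$ and filtration $s$ has $a\geq\kappa_p$ and $a\geq(p-1)s+g_p$. For $p=2$, this follows from Adams' vanishing theorem: the groups are zero in stems strictly between $0$ and $2s-3$ \cite[Theorem 3.4.5]{Ravenel}.

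Let $p$ be odd and put $q=2p-2$. Let $\mathcal P$ be the dual of the algebra of reduced powers. Let $V^j$ be the polynomials of degree $j$ in $\F_p[a_0,a_1,\dots]$, with $|a_i|=2p^i-2$. The Cartan--Eilenberg spectral sequence collapses \cite[Theorem 4.4.3]{Ravenel}, so
\[\Ext^s_{\mathcal A}(\F_p,\F_p)=\bigoplus_{k+j=s}\Ext^k_{\mathcal P}(\F_p,V^j).\]
A class of internal degree $t$ in the $k$-th summand lies in stem $t-k$. Since $q\mid t$ and $q\mid2a$, we have $q\mid k$.

Classes in positive stems are $a_0$-torsion, by the odd-primary vanishing line \cite[Theorem 3.4.5]{Ravenel}. Multiplying by a power of $a_0$ only increases $s$, so we may assume that $a_0$ kills our class. It is then a boundary from $\Ext^{k-1}_{\mathcal P}(\F_p,V^{j+1}/a_0V^j)$. In particular $k>0$, and so $k\geq q$.

In the May spectral sequence for $\mathcal P$, the exterior generator $h_{1,0}$ has degree $q$, and all other generators have degree at least $pq$. Hence $\Ext^{2i}_{\mathcal P}(\F_p,\F_p)$ vanishes below degree $pqi$, and $\Ext^{2i+1}_{\mathcal P}(\F_p,\F_p)$ vanishes below degree $pqi+q$. The first bound gives $2a\geq pqk/2-k\geq2\kappa_p$.

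The comodule $V^{j+1}/a_0V^j$ begins in degree $q(j+1)$. So the second bound gives $2a+k\geq q(j+2)+pq(k-2)/2$. Substituting $j=s-k$ and using $k\geq q$, we obtain
\[a\geq(p-1)s+\tfrac k2\big((p-1)(p-2)-1\big)-(p-1)(p-2)\geq(p-1)s+g_p.\qedhere\]
\end{proof}

\end{document}
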